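\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\Sp}{\mathrm{Spec}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Kb}{\overline{K}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

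\begin{document}
\title{On the kernel in the homotopy sequence\\ for log algebraic fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract -} \begin{small}
Di Proietto and Shiho expected the homotopy sequence of a normal crossing log variety over a log point of characteristic zero to be exact on the left. We show that this is false, and we determine the kernel. We deduce that the sequence is exact for the maximal provirtually solvable quotients, and that this class of groups cannot be enlarged. We also classify the curves for which the kernel is trivial. All the arguments are algebraic.
\end{small}

\section{Introduction}

A fibration $E\to S^1$ with connected fiber $F$ gives a short exact sequence
\[
1\to\pi_1^{\rm top}(F)\to\pi_1^{\rm top}(E)\to\mathbb{Z}\to 1,
\]
in which the first map is injective because $\pi_2^{\rm top}(S^1)$ vanishes. In algebraic geometry, the right exact part of the homotopy sequence is known in many settings. For \'etale fundamental groups it is in \cite[Expos\'e X]{SGA1}, and there are log versions by Hoshi \cite{Hos} and Talpo \cite{Tal}. For the Tannaka dual of the category of modules with integrable connection it is due to Zhang \cite{Zha} and dos Santos \cite{Dos}. For relatively unipotent fundamental groups, in the presence of a section, exactness on the left is also known: see Lazda \cite{Laz} and, in the log case, Chiarellotto, Di Proietto and Shiho \cite{CDPS}.

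This paper is about the sequence constructed by Di Proietto and Shiho in \cite{DPS}. Let $K$ be a field of characteristic $0$, let $X^\times$ be a normal crossing log variety over the standard log point $\Sp(K)^\times$, and let $x\in X(K)$. We do not assume that $X$ is proper. Put
\[
\cC:=MIC(X^\times/\Sp(K)^\times)^{\rm nr},\qquad \widetilde{\cC}:=MIC(X^\times/\Sp(K))^{\rm nr}.
\]
These are the categories of vector bundles with an integrable log connection, relative and absolute respectively, whose residues are nilpotent. Their Tannaka duals are
\[
G:=\pi_1(X^\times/\Sp(K)^\times,x),\qquad \Pi:=\pi_1(X^\times/\Sp(K),x).
\]
The log point plays the role of the circle, and its fundamental group is $\Ga$. By \cite[theorem 1.1]{DPS}, the restriction functor $r:\widetilde{\cC}\to\cC$ and the structure morphism give an exact sequence
\begin{equation}\label{HES}
G\longrightarrow\Pi\longrightarrow\Ga\longrightarrow 1 .
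\end{equation}
In the introduction of \cite{DPS} the first map is expected to be injective. The main result \cite[theorem 1.2]{DPS} proves this after passing to the maximal geometrically protrigonalizable quotients. We know of no stronger result on this question.

Our first result determines the kernel
\[
Z:=\Ker(G\to\Pi).
\]
We call an object of $\cC$ \emph{liftable} if it is in the essential image of $r$. To every $V\in\cC$ we attach a class $\kappa(V)$ in a finite dimensional vector space, given by the residue of $V$ along the double locus (definition \ref{kappa}). We also construct a tensor autoequivalence $T$ of $\cC$, which reglues $V$ along the double locus by the exponential of this residue. It induces an automorphism $\sigma$ of $G$, which we regard as the monodromy. We write $V^{\rm ss}$ for the semisimplification of $V$.

\begin{teo}\label{A}
For $V\in\cC$ we have the equivalences
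\[
Z\text{ acts trivially on }V\iff V^{\rm ss}\text{ is liftable}\iff\kappa(V^{\rm ss})=0\iff TV^{\rm ss}\cong V^{\rm ss}.
\]
The ring $\cO(G/Z)$ consists of the functions on $G$ whose $\sigma$-orbit spans a finite dimensional space. The group $Z$ is connected and perfect, and it is either trivial or not of finite type.
\end{teo}

A formula for the image of $Z$ in any algebraic quotient of $G$ is given in theorem \ref{structure}.

An algebraic group is called virtually solvable if its identity component is solvable. We denote by $G^{\rm vsol}$ (resp.\ $G^{\rm sol}$, $G^{\rm tri}$) the inverse limit of the virtually solvable (resp.\ solvable, geometrically trigonalizable) algebraic quotients of $G$. There are surjections $G^{\rm vsol}\to G^{\rm sol}\to G^{\rm tri}$. The second result extends \cite[theorem 1.2]{DPS} to the largest possible class of groups.

\begin{teo}\label{B}
(i) The sequence
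\[
1\longrightarrow G^{\rm vsol}\longrightarrow\Pi^{\rm vsol}\longrightarrow\Ga\longrightarrow1
\]
is exact, and so are the sequences obtained by replacing ${\rm vsol}$ with ${\rm sol}$ or ${\rm tri}$.

(ii) Let $K$ be algebraically closed and let $\Gamma$ be a linear algebraic group over $K$ which is not virtually solvable. Then there exist a projective normal crossing log curve $X^\times$ and a surjection $G\to\Gamma$ which is nontrivial on $Z$.
\end{teo}

In particular, the expectation of \cite{DPS} does not hold. For curves we can say exactly when it fails. When it does, connectedness and perfectness are the only restrictions on the quotients of $Z$.

\begin{teo}\label{C}
Suppose that $X$ is a curve, proper or not. Let $b$ be the first Betti number of the dual graph of $X_{\Kb}$, and let $e$ be the number of components of the normalization of $X_{\Kb}$ which are not isomorphic to $\mathbb{P}^1$.
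\begin{itemize}
\item[(i)] If $b+e\le1$, the map $G\to\Pi$ is injective.
\item[(ii)] If $b+e\ge2$, every connected perfect linear algebraic group over $\Kb$ is a quotient of $Z_{\Kb}$.
\end{itemize}
\end{teo}

Thus, for a stable curve of genus at least $2$, the sequence \eqref{HES} is exact on the left if and only if the curve is smooth. This may be compared with the criteria of good reduction in \cite{Oda}, \cite{AIK}, \cite{CDPS}, which use the unipotent fundamental group. In higher dimension, theorem \ref{A} says that $Z=1$ if and only if $\kappa$ vanishes on all simple objects. We do not have a combinatorial form of this condition, but we show that over $\Kb$ it fails \'etale locally on every singular $X$ (corollary \ref{local}).

Several ideas in the proofs have antecedents. The functor $T$ is an algebraic version of the action of a Dehn twist on local systems, or of the twist flows of Goldman \cite{Gol}. For the description by residues of the monodromy on the cohomology of a log curve, see \cite{Gat}. The description of $\cO(G/Z)$ is parallel to a lemma of Petrov on Galois actions \cite[section 2]{Pet}, and the relation between finite orbits and extension of representations is familiar for discrete groups (see \cite[section 4]{EK}). Lemma \ref{ext} is an analogue of the theorems on stability under extension of D'Addezio and Esnault \cite{DE} and of Jacobsen \cite{Jac}, and it uses universal extensions, as do \cite{AIK}, \cite{Laz}. Our examples are mostly connections on trivial bundles. On projective schemes the monodromy of such connections is studied in \cite{BHS}, and on affine curves we adapt a method of Mitschi and Singer \cite{MS}. From \cite{DPS} we use the Tannakian property of $\cC$ and $\widetilde{\cC}$ and the exactness of \eqref{HES}, but not the theorem on trigonalizable quotients.

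The paper is organized as follows. In the second section we introduce the residue and show that $\kappa$ is the obstruction to lifting. In the third section we construct and study the functor $T$. The fourth section contains the proofs of theorem \ref{A} and theorem \ref{B}(i). The last section deals with curves and contains the proofs of theorem \ref{B}(ii) and theorem \ref{C}.

\section{The categories of connections and the residue}

Algebraic groups are affine and of finite type, hence smooth. We write $\Gamma^0$, $\Rad\Gamma$ and $R_u\Gamma$ for the identity component, the radical and the unipotent radical of $\Gamma$, and $\Gamma^{(\infty)}$ for the last term of its derived series. An affine group scheme is connected (resp.\ perfect) if all its algebraic quotients are so.

As in \cite[definition 2.1]{DPS}, $X^\times$ is a connected normal crossing variety $X$ with a log structure of semistable type \cite{KatoF}, and its morphism to $\Sp(K)^\times$ is fixed. So $X$ has an \'etale covering by \emph{charts}. A chart is a scheme $U$ with an \'etale morphism
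\[
U\to\Sp\,K[x_1,\dots,x_n]/(x_1\cdots x_m),
\]
such that the log structure is given by $\mathbb{N}^m\to\cO_U$, $e_i\mapsto x_i$, and the generator $t$ of the log structure of $\Sp(K)^\times$ is sent to $e_1+\dots+e_m$. For distinct $i,j,k\le m$ we put $U_i=\{x_i=0\}$, $U_{ij}=U_i\cap U_j$ and $U_{ijk}=U_{ij}\cap U_k$.

Put $\widetilde\omega:=\omega^1_{X^\times/\Sp(K)}$, $\theta:=\dlog t$ and $\omega:=\omega^1_{X^\times/\Sp(K)^\times}=\widetilde\omega/\cO_X\theta$. On a chart, $\widetilde\omega$ has the basis $\dlog x_1,\dots,\dlog x_m,dx_{m+1},\dots,dx_n$, and $\theta=\sum_{i\le m}\dlog x_i$. Let $\partial_1,\dots,\partial_n$ be the dual basis. These log derivations commute and preserve the ideals of the $U_i$, and $\partial_i$ acts as zero on $\cO_{U_i}$. The dual of $\omega$ has the basis
\begin{equation}\label{relbasis}
\partial_1-\partial_2,\ \dots,\ \partial_1-\partial_m,\ \partial_{m+1},\ \dots,\ \partial_n .
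\end{equation}

An object of $\widetilde{\cC}$ (resp.\ $\cC$) is a locally free $\cO_X$-module $E$ of finite rank with an integrable connection $\nabla:E\to E\otimes\widetilde\omega$ (resp.\ $E\otimes\omega$) having nilpotent residues. The last condition means the following. Let $y$ be a geometric point over a closed point of a chart, and let $\delta$ be a linear combination of the $\partial_i$ with $y\in U_i$ (resp.\ such a combination which kills $\theta$). Then $\nabla(\delta)$ induces a nilpotent endomorphism of the fiber $E(y)$. We recall the results that we need.

\begin{teo}[{\cite[sections 2 and 3]{DPS}}]\label{recall}
The categories $\cC$ and $\widetilde{\cC}$ are neutral Tannakian over $K$, with kernels and cokernels those of the underlying $\cO_X$-modules, and the fiber at $x$ is a fiber functor. The sequence \eqref{HES} is exact.
\end{teo}

We identify $\cC$ with $\Rep(G)$.

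Let $\nu:Y\to X$ be the normalization, which is finite and unramified. Let $D$ be the complement of the diagonal in $Y\times_XY$, with its projections $p,q:D\to Y$ and $\mu:D\to X$. Over a chart we have $Y=\coprod_iU_i$ and $D=\coprod_{i\ne j}U_{ij}$, the latter indexed by ordered pairs, and $p,q$ are the inclusions of $U_{ij}$ in $U_i$, $U_j$ respectively. In particular $Y$ and $D$ are smooth. For a vector bundle $E$ on $X$ with pullbacks $E_Y$, $E_D$, the sequence
\begin{equation}\label{MV}
0\longrightarrow E\longrightarrow\nu_*E_Y\xrightarrow{\ p^*-q^*\ }\mu_*E_D
\end{equation}
is exact. Indeed, by flatness it is enough to check this for the ring $K[x_1,\dots,x_n]/(x_1\cdots x_m)$, where it is clear monomial by monomial.

We give $Y$ and $D$ the log structures pulled back from $X$. An object $V=(E,\nabla)$ of $\cC$ pulls back to modules with integrable connection $V_Y$ and $V_D$. On a chart, they are given by the operators which the $\nabla(\delta)$, for $\delta$ in \eqref{relbasis}, induce on $E|_{U_i}$ and $E|_{U_{ij}}$. The symbols $H^0$, $\Hom$ and $\End$ always refer to horizontal sections and horizontal morphisms.

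\begin{lemma}\label{finite}
The spaces $H^0(V_Y)$ and $H^0(V_D)$ are finite dimensional over $K$. Hence so are $\Hom(V_Y,V'_Y)$ and $\Hom(V_D,V'_D)$ for $V,V'\in\cC$.
\end{lemma}
\begin{proof}
Let $C$ be a connected component of $Y$ (resp.\ $D$), and let $z\in C$ be a closed point over which $X$ has exactly one branch (resp.\ two branches). Near $z$, the vector fields induced by \eqref{relbasis} generate the tangent sheaf of $C$. If a horizontal section vanished at $z$ to a finite positive order, all the partial derivatives of its leading term would be zero, which is impossible in characteristic $0$. As $C$ is integral, the horizontal sections on $C$ therefore inject into the fiber at $z$.
\end{proof}

The linear form $\partial_i:\widetilde\omega|_{U_i}\to\cO_{U_i}$ sends $\dlog s$, for a section $s$ of the log structure, to the multiplicity of $e_i$ in $s$. So it depends only on the branch $U_i$ and not on the chart. We obtain a linear form $\varepsilon:\nu^*\widetilde\omega\to\cO_Y$, which kills the differentials of functions and satisfies $\varepsilon(\theta)=1$. The difference $p^*\varepsilon-q^*\varepsilon$ kills $\theta$, hence it is a linear form on $\mu^*\omega$. Composing it with $\nabla$, we get an $\cO_D$-linear endomorphism $R=R_V$ of $E_D$, which we call the \emph{residue} of $V$. On $U_{ij}$ it is
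\[
R_{ij}=\nabla(\partial_i-\partial_j)|_{U_{ij}} .
\]

\begin{lemma}\label{residue}
The residue is horizontal and nilpotent. It commutes with every element of $\Hom(V_D,V'_D)$, and $R_{V\otimes V'}=R_V\otimes1+1\otimes R_{V'}$. We have $R_{ji}=-R_{ij}$. On $U_{ijk}$ the operators $R_{ij}$ and $R_{jk}$ commute, and their sum is $R_{ik}$.
\end{lemma}
\begin{proof}
The residue is nilpotent because it is so at the closed points of the reduced scheme $D$. The other assertions follow from the formula for $R_{ij}$ and the integrability of $\nabla$.
\end{proof}

\begin{defi}\label{kappa}
For $V\in\cC$ put $\Ob(V):=\Coker\bigl(p^*-q^*:H^0(V_Y)\to H^0(V_D)\bigr)$. We denote by $\kappa(V)\in\Ob(V^\vee\otimes V)$ the class of $R_V$.
\end{defi}

So $\kappa(V)=0$ if and only if there exists $A\in\End(V_Y)$ such that
\begin{equation}\label{cob}
p^*A-q^*A=R_V .
\end{equation}

\begin{prop}\label{lift}
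For $V\in\cC$ the following are equivalent: (a) $V$ is liftable; (b) the equation \eqref{cob} has a nilpotent solution $A\in\End(V_Y)$; (c) $\kappa(V)=0$.
\end{prop}
\begin{proof}
Write $V=(E,\nabla)$, and let $\widetilde\nabla:E\to E\otimes\widetilde\omega$ be an integrable connection which induces $\nabla$. Composing it with $\varepsilon$ we get an endomorphism $A$ of $E_Y$, given on $U_i$ by $A_i=\widetilde\nabla(\partial_i)|_{U_i}$. It is horizontal by integrability, and it satisfies \eqref{cob}.

We claim that every solution $A$ of \eqref{cob} comes from a unique $\widetilde\nabla$. Because of the uniqueness, we may work on a chart. There, to give $\widetilde\nabla$ is to give the operator $\Delta=\widetilde\nabla(\partial_1)$, which must satisfy the Leibniz rule for $\partial_1$ and commute with the $\nabla(\delta)$ for $\delta$ in \eqref{relbasis}. On $E|_{U_i}$ it has to induce
\[
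\Delta_i:=\nabla(\partial_1-\partial_i)+A_i .
\]
The operator $\Delta_i$ has the two required properties, and on $U_{ij}$ we have $\Delta_i-\Delta_j=-R_{ij}+A_i-A_j=0$. By \eqref{MV}, the $\Delta_i$ come from a unique $\Delta$, and the claim follows.

The residues of $\widetilde\nabla$ at a point $y$ are the linear combinations of the commuting operators $A_i(y)$ with $y\in U_i$. They are all nilpotent if and only if $A$ is nilpotent. Hence (a) and (b) are equivalent.

Clearly (b) implies (c). Conversely, let $A$ satisfy \eqref{cob}. The maps $p^*,q^*:\End(V_Y)\to\End(V_D)$ are homomorphisms of finite dimensional $K$-algebras, so they preserve the Jordan decomposition. Since $R$ is central and nilpotent in $\End(V_D)$, the nilpotent part of $A$ also satisfies \eqref{cob}.
\end{proof}

\section{The monodromy functor}

\begin{defi}
For $a\in K$ and $V=(E,\nabla)\in\cC$ we put
\[
T_aE:=\Ker\bigl(p^*-\exp(aR)\,q^*:\nu_*E_Y\to\mu_*E_D\bigr).
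\]
Being the kernel of a horizontal map, it carries an integrable connection. We denote the resulting pair by $T_aV$, and we put $T:=T_1$.
\end{defi}

\begin{prop}\label{twist}
The pair $T_aV$ belongs to $\cC$, and the natural map $(T_aV)_Y\to V_Y$ is an isomorphism. The functors $T_a$ are $K$-linear tensor autoequivalences of $\cC$, with $T_0\cong{\rm id}$ and $T_{a'}T_a\cong T_{a+a'}$.
\end{prop}
\begin{proof}
We work in a chart, on a small affine neighborhood of a point $y$ on which $E$ is free, and we discard the $U_i$ which do not contain $y$. We construct inductively automorphisms $g_i$ of the bundles $E|_{U_i}$ such that $g_i=\exp(aR_{ij})g_j$ on $U_{ij}$. The first one is the identity. Suppose that the $g_j$ for $j<i$ are given. By lemma \ref{residue}, the matrices $\exp(aR_{ij})g_j$ on the $U_{ij}$ agree on the intersections $U_{ijk}$. By the analogue of \eqref{MV}, they glue to a matrix on the normal crossing divisor $\bigcup_{j<i}U_{ij}$ of $U_i$. Any extension $g_i$ of this matrix to $U_i$ is invertible near $y$.

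By \eqref{MV}, the map $s\mapsto(g_is)_i$ is an isomorphism of modules $E\to T_aE$ near $y$. So $T_aE$ is locally free and $(T_aV)_Y\cong V_Y$. The nilpotence of the residues can be checked on $Y$, hence $T_aV\in\cC$.

By lemma \ref{residue}, $T_a$ is a functor and there is a natural map $T_aV\otimes T_aV'\to T_a(V\otimes V')$. This is an isomorphism because it is so on $Y$. If we identify $(T_aV)_D$ with $V_D$ by means of $p$, the residue of $T_aV$ becomes $R_V$, and the map $q^*$ for $T_aV$ becomes $\exp(aR_V)q^*$. This gives $T_{a'}T_a\cong T_{a+a'}$. Finally, $T_0\cong{\rm id}$ by \eqref{MV}.
\end{proof}

Number the geometric branches of $X$ at $x$ by $1,\dots,m$ and put $R_{ii}=0$. By the above proof, $(TE)(x)\otimes\Kb$ is the space of families $(v_i)$ in $E(x)\otimes\Kb$ with $v_i=\exp(R_{ij}(x))v_j$. The operators $B_i:=\frac1m\sum_jR_{ij}(x)$ commute and satisfy $B_i-B_j=R_{ij}(x)$. So $v\mapsto(\exp(B_i)v)_i$ is an isomorphism $E(x)\otimes\Kb\to(TE)(x)\otimes\Kb$. It is Galois equivariant, functorial and compatible with tensor products. By Tannaka duality we obtain an automorphism $\sigma$ of $G$ such that $T$ sends a representation $\rho$ to $\rho\circ\sigma$.

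\begin{prop}\label{fixed}
If $V\in\cC$ is liftable, then $T_aV\cong V$ for every $a\in K$. Conversely, if $T_aV\cong V$ for some $a\ne0$, then $V$ is liftable.
\end{prop}
\begin{proof}
By \eqref{MV} and proposition \ref{twist}, an isomorphism $V\to T_aV$ is the same as a unit $\varphi\in\End(V_Y)$ such that
\begin{equation}\label{mult}
p^*\varphi=\exp(aR)\,q^*\varphi .
\end{equation}
Recall that $R$ is central and nilpotent in $\End(V_D)$. If $A$ is a nilpotent solution of \eqref{cob}, then $\exp(aA)$ satisfies \eqref{mult}. Conversely, if $\varphi$ satisfies \eqref{mult}, so does its unipotent part $\varphi_u$, and for $a\neq0$ the element $a^{-1}\log\varphi_u$ satisfies \eqref{cob}. We conclude by proposition \ref{lift}.
\end{proof}

An extension of liftable objects need not be liftable, but we have the following substitute. Note that the groups $\Ext^1_{\cC}$ are not required to be finite dimensional in the proof.

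\begin{lemma}\label{ext}
Let $0\to V'\to V\to V''\to0$ be an exact sequence in $\cC$ with $V'$ and $V''$ liftable. Then $V$ is a subobject of a liftable object.
\end{lemma}
\begin{proof}
Let $\xi\in\mathcal{E}:=\Ext^1_{\cC}(V'',V')$ be the class of the sequence. We may assume $\xi\ne0$. Choose isomorphisms $\varphi':V'\to TV'$ and $\varphi'':V''\to TV''$. Through them, $T$ induces a linear automorphism $\tau$ of $\mathcal{E}$. We first show that $F:=K[\tau]\xi$ is finite dimensional.

Consider the restriction map $\nu^*:\mathcal{E}\to\Ext^1(V''_Y,V'_Y)$, where the target is computed in the category of coherent modules with integrable log connection on $Y$. Since $T$ does not change the pullback to $Y$, the map $\nu^*$ intertwines $\tau$ with the action of the element $(\varphi'_Y)^{-1}\otimes\varphi''_Y$ of the finite dimensional algebra $\End(V'_Y)\otimes\End(V''_Y)^{\rm op}$. Hence $\mathcal{E}_0:=\Ker\nu^*$ is stable under $\tau$, and some nonzero polynomial in $\tau$ sends $\mathcal{E}$ into $\mathcal{E}_0$.

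If an extension has a splitting $s$ on $Y$, then $p^*s-q^*s$ belongs to $\Hom(V''_D,V'_D)$, and its class in $\Ob(V''^\vee\otimes V')$ does not depend on $s$. This defines a linear map $\mathcal{E}_0\to\Ob(V''^\vee\otimes V')$. If the class vanishes, we can choose $s$ with $p^*s=q^*s$, and then $s$ descends to $X$ by \eqref{MV}. So the map is injective, and $\mathcal{E}_0$ is finite dimensional by lemma \ref{finite}. Therefore $F$ is finite dimensional, and $\tau$ restricts to an automorphism of $F$.

Now let $V_F$ be the extension of $V''\otimes_KF$ by $V'$ whose class in $\Ext^1_\cC(V''\otimes F,V')=\Hom_K(F,\mathcal{E})$ is the inclusion $\iota$. The inverse image of $V''\otimes K\xi$ in $V_F$ is isomorphic to $V$. Through $\varphi'$ and $\varphi''$, the class of $TV_F$ is $\tau\circ\iota=\iota\circ\tau|_F$. Thus $TV_F$ is the pullback of $V_F$ by the automorphism $1\otimes\tau|_F$ of $V''\otimes F$. In particular $TV_F\cong V_F$, and $V_F$ is liftable by proposition \ref{fixed}.
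\end{proof}

\section{Description of the kernel of the first map}

\begin{teo}\label{image}
For $V\in\cC$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $Z$ acts trivially on $V$.
\item[(b)] Every simple subquotient of $V$ is liftable.
\item[(c)] $V$ is a subobject of a liftable object.
\item[(d)] $V^{\rm ss}$ is liftable; equivalently, $\kappa(V^{\rm ss})=0$; equivalently, $TV^{\rm ss}\cong V^{\rm ss}$.
\end{itemize}
\end{teo}
\begin{proof}
Assume (a). Since $G/Z\to\Pi$ is a closed immersion, $V$ is a subquotient of a liftable object $V_1$ \cite[proposition 2.21]{DM}. As $TV_1\cong V_1$, the autoequivalence $T$ permutes the finite set of isomorphism classes of simple subquotients of $V_1$. So each of them is fixed by $T^k\cong T_k$ for some integer $k\ge1$, and is liftable by proposition \ref{fixed}. This proves (b).

We prove that (b) implies (c) by induction on the length. Take $V'\subset V$ with $V/V'$ simple, and embed $V'$ in a liftable object $V'_1$. Then $V$ embeds in the pushout of $V$ along $V'\to V'_1$. This is an extension of $V/V'$ by $V'_1$, to which lemma \ref{ext} applies.

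By the definition of $Z$, (c) implies (a). It is clear that (b) implies that $V^{\rm ss}$ is liftable, and the converse is the implication (c)$\Rightarrow$(b) for $V^{\rm ss}$. The three forms of (d) are equivalent by propositions \ref{lift} and \ref{fixed}.
\end{proof}

\begin{cor}\label{functions}
A function $\phi\in\cO(G)$ belongs to $\cO(G/Z)$ if and only if the functions $\phi\circ\sigma^k$ $(k\in\mathbb{Z})$ span a finite dimensional space. In particular $\sigma(Z)=Z$.
\end{cor}
\begin{proof}
By theorem \ref{image}, $\cO(G/Z)$ is the union of the spaces of matrix coefficients of the liftable objects. These spaces are finite dimensional, and they are stable under $\sigma$ by proposition \ref{fixed}. Conversely, a finite dimensional $\sigma$-stable subspace of $\cO(G)$ generates a finite dimensional $\sigma$-stable subrepresentation $V$ of the regular representation. The map $\phi\mapsto\phi\circ\sigma$ is an isomorphism $TV\to V$. So $V$ is liftable, and $V\subset\cO(G)^Z=\cO(G/Z)$.
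\end{proof}

Let $\Gamma$ be an algebraic quotient of $G$. We denote by $Z_\Gamma$ the image of $Z$ in $\Gamma$, and we put $\fs_\Gamma:=\Lie(\Gamma/\Rad\Gamma)$. By the adjoint action, $\fs_\Gamma$ is a semisimple object of $\Rep(\Gamma)\subset\cC$.

\begin{prop}\label{adjoint}
If $Z$ acts trivially on $\fs_\Gamma$, then $Z_\Gamma=1$. In particular, $Z_\Gamma=1$ if $\Gamma$ is virtually solvable.
\end{prop}
\begin{proof}
The groups $\Gamma$ and $\Gamma/R_u\Gamma$ have the same simple representations. So, by theorem \ref{image}, we may assume that $\Gamma^0$ is reductive. Then $\Rep(\Gamma)$ is semisimple, and $\fs:=\fs_\Gamma$ is identified with the derived algebra of $\Lie\Gamma$. Let $V$ be a faithful representation of $\Gamma$. The actions of $\fs$ on $V$ and on itself give injective morphisms in $\cC$
\[
\alpha:\fs\to V^\vee\otimes V,\qquad\beta:\fs\to\fs^\vee\otimes\fs .
\]

For $z\in D(\Kb)$, the fiber at $z$ is a fiber functor on $\Rep(\Gamma)$ over $\Kb$, hence it is isomorphic to the standard one. By lemma \ref{residue}, the residues at $z$ form an endomorphism of this functor which satisfies the Leibniz rule for tensor products. So they are given by the action of a single element of $\Lie\Gamma\otimes\Kb$. This element is nilpotent, hence it lies in $\fs\otimes\Kb$. In other words, there is an element $\gamma(z)$ of the fiber of $\fs_D$ at $z$ with $\alpha(\gamma(z))=R_V(z)$ and $\beta(\gamma(z))=R_\fs(z)$.

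Since $D$ is reduced and $\alpha$ is the inclusion of a subbundle, the $\gamma(z)$ are the values of a section $\gamma$ of $\fs_D$, with $\alpha(\gamma)=R_V$ and $\beta(\gamma)=R_\fs$. It is horizontal because $R_V$ is. Its class $[\gamma]\in\Ob(\fs)$ is sent to $\kappa(V)$ by $\Ob(\alpha)$ and to $\kappa(\fs)$ by $\Ob(\beta)$. Now $\kappa(\fs)=0$ by the hypothesis and theorem \ref{image}, and $\Ob(\beta)$ is injective because $\beta$ has a left inverse in the semisimple category $\Rep(\Gamma)$. Hence $[\gamma]=0$ and $\kappa(V)=0$. So $V$ is liftable and $Z_\Gamma=1$.
\end{proof}

The next theorem completes the proof of theorem \ref{A}.

\begin{teo}\label{structure}
(i) Let $\Gamma$ be an algebraic quotient of $G$, and let $\fs_\Gamma=\bigoplus_j\fs_j$ be the decomposition into minimal $\Gamma$-stable ideals. Let $Q$ be the connected subgroup of $\Gamma$ containing $\Rad\Gamma$ such that
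\[
\Lie(Q/\Rad\Gamma)=\bigoplus_{\kappa(\fs_j)\ne0}\fs_j .
\]
Then $Z_\Gamma=Q^{(\infty)}$. In particular, $Z$ is connected and perfect.

(ii) If $Z$ is of finite type, then $Z=1$.
\end{teo}
\begin{proof}
(i) Proposition \ref{adjoint} for $\Gamma/\Gamma^0$ gives $Z_\Gamma\subset\Gamma^0$. Suppose for a moment that $Z_\Gamma^0$ is solvable. Then it lies in $\Rad\Gamma$. So the image of $Z_\Gamma$ in the connected group $\Gamma^0/\Rad\Gamma$ is finite and normal, hence central, and $Z_\Gamma=1$ by proposition \ref{adjoint}. For a general $\Gamma$, we apply this remark to the quotient of $\Gamma$ by the normal subgroup $(Z_\Gamma^0)^{(\infty)}$. We find that $Z_\Gamma=(Z_\Gamma^0)^{(\infty)}$, so $Z_\Gamma$ is connected and perfect.

The image of $\Lie Z_\Gamma$ in $\fs_\Gamma$ is a $\Gamma$-stable ideal, so it is the sum of the $\fs_j$ on which it acts nontrivially. As $Z_\Gamma$ is connected, theorem \ref{image} shows that these are the $\fs_j$ with $\kappa(\fs_j)\ne0$. Hence $Q=Z_\Gamma\cdot\Rad\Gamma$. Since $Q/Z_\Gamma$ is solvable and $Z_\Gamma$ is perfect, we get $Q^{(\infty)}=Z_\Gamma$.

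(ii) If $Z$ is of finite type, $\Lie Z$ with the adjoint action of $G$ is an object of $\cC$. By corollary \ref{functions}, $\sigma$ restricts to an automorphism of $Z$, and its differential is an isomorphism $\Lie Z\to T(\Lie Z)$. So $\Lie Z$ is liftable, and $Z$ acts trivially on it. Being connected, $Z$ is then commutative. Being perfect, it is trivial.
\end{proof}

We can now prove the exactness of the homotopy sequence for the three quotients.

\begin{proof}[Proof of theorem \ref{B}(i)]
Let $*$ be one of ${\rm vsol}$, ${\rm sol}$, ${\rm tri}$, and let $\mathcal{P}$ be the corresponding class of algebraic groups. A group $\Gamma$ is in $\mathcal{P}$ if and only if $\Gamma/R_u\Gamma$ is virtually solvable, solvable or of multiplicative type respectively. The class $\mathcal{P}$ is stable under subgroups, quotients and finite products.

By \eqref{HES}, the image of $G$ in $\Pi^*$ is the kernel of the surjection $\Pi^*\to\Ga$. So it remains to prove that every surjection $G\to\Gamma$ with $\Gamma\in\mathcal{P}$ factors through this image.

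By proposition \ref{adjoint}, $G\to\Gamma$ factors through the closed subgroup $G/Z$ of $\Pi$. Since $\cO(\Gamma)$ is finitely generated, it factors through the image $G_1$ of $G$ in some algebraic quotient $\Pi_1$ of $\Pi$. Enlarging $\Pi_1$, we have an exact sequence
\[
1\to G_1\to\Pi_1\to\Ga\to1 .
\]
The group $G_{1,\Kb}$ has a smallest normal subgroup with quotient in $\mathcal{P}$. It is stable under the Galois group and under conjugation by $\Pi_1(\Kb)$, so it comes from a normal subgroup of $\Pi_1$. Its image in $\Gamma$ is trivial. Dividing by it, we may assume that $G_1\in\mathcal{P}$.

The group $\Pi_1/(G_1\cdot R_u\Pi_1)$ is a quotient both of $\Ga$ and of $\Pi_1/R_u\Pi_1$, so it is trivial. Moreover $R_uG_1\subset R_u\Pi_1$, because $G_1$ is normal in $\Pi_1$. Hence $\Pi_1/R_u\Pi_1$ is a quotient of $G_1/R_uG_1$, and so $\Pi_1\in\mathcal{P}$. Thus $\Pi_1$ is a quotient of $\Pi^*$, as we wanted.
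\end{proof}

\section{Non-injectivity of the first map}

For a finite extension $L$ of $K$, the push-forward identifies the category $\cC$ for $X_L$ with the category of $L$-modules in $\cC$, that is, with $\Rep(G_L)$. The same holds for $\widetilde{\cC}$ (compare \cite[lemma 5.13]{DPS}). Objects and morphisms over $\Kb$ are defined over finite extensions, so the formation of $G\to\Pi$, and hence of $Z$, commutes with the base change to $\Kb$. Therefore \emph{we assume in this section that $K$ is algebraically closed}.

\begin{lemma}\label{cover}
Let $\pi:X'\to X$ be a connected finite \'etale covering, with the induced log structure and a base point $x'$ over $x$. Let $G'$, $Z'$ be the groups attached to $X'$. Then $G'\to G$ induces an isomorphism $Z'\cong Z$.
\end{lemma}
\begin{proof}
The functors $\pi^*$ and $\pi_*$ are defined for both relative and absolute connections with nilpotent residues, and they commute with $r$. So they preserve liftable objects. The functor $\pi_*$ identifies $\Rep(G')$ with the category of modules in $\Rep(G)$ over $\pi_*\cO_{X'}$. This is the algebra of functions on the finite $G$-set $\pi^{-1}(x)$, which is transitive since $X'$ is connected. Hence $G'$ is the stabilizer of $x'$ in $G$. It contains $Z$, because $Z$ is connected.

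The group $Z'$ acts trivially on the pullback of any liftable object, so $Z'\subset Z$. If $V'$ is a liftable object on $X'$, then $Z$ acts trivially on $\pi_*V'$, hence on the direct summand $V'$ of $\pi^*\pi_*V'$. So $Z\subset Z'$.
\end{proof}

From now until the end of the proof of theorem \ref{C}, $X$ is a nodal curve. A normal crossing variety has a log structure of semistable type if and only if the line bundle $\mathcal{E}xt^1(\Omega^1_X,\cO_X)$ on its singular locus is trivial \cite[section 11]{KatoF}. So every nodal curve has one. By a \emph{component} we mean a connected component of $Y$.

The sections of $\omega$ are the forms on $Y$ with at most simple poles at the points over the nodes, and with opposite residues at the two points $y,y'$ over each node. An object of $\cC$ consists of a vector bundle on $Y$, a connection on it with at most log poles and nilpotent residues at these points, and identifications of the fibers at $y$ and $y'$ under which $\res_y\nabla=-\res_{y'}\nabla$. The points of $D$ are the ordered pairs $(y,y')$. Since the coordinate on $U_1$ is $x_2$, we have $R(y,y')=-\res_y\nabla$. So the equation \eqref{cob} reads
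\begin{equation}\label{cobcurve}
A(y')-A(y)=\res_y\nabla .
\end{equation}

We will use the residue formula: a line bundle with a meromorphic connection on a smooth proper curve has degree $-\sum_y\res_y(\nabla v_y/v_y)$, where $v_y$ is a local generator at $y$. In particular, a vector bundle which has a log connection with nilpotent residues has degree $0$. We also note that a line subbundle of degree $0$ of a trivial bundle on such a curve is constant.

\begin{rmk}\label{example}
There is a simple counterexample to injectivity which is defined over $\mathbb{Q}$. Let $X$ be $\mathbb{P}^1$ with $0$ glued to $\infty$ and $1$ glued to $-1$, and let $V$ be $\cO_X^2$ with
\[
\nabla=d+\begin{pmatrix}0&1\\0&0\end{pmatrix}\dlog z+\begin{pmatrix}0&0\\1&0\end{pmatrix}\dlog\frac{z-1}{z+1}.
\]
A subobject of rank $1$ would have degree $0$, so it would be a constant line stable under both matrices. Hence $V$ is simple. Every $A\in\End(V_Y)$ is a constant matrix, so \eqref{cobcurve} has no solution. By theorem \ref{image}, $Z$ acts nontrivially on $V$. The pullback of $V$ to $X\times\mathbb{P}^n$ is again simple and not liftable, as we see by restricting it to $X$. So there are projective counterexamples in every positive dimension.
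\end{rmk}

\begin{proof}[Proof of theorem \ref{B}(ii)]
Let $M_1,\dots,M_d$ be a basis of $\Lie\Gamma$, and let $\gamma_0=1,\gamma_1,\dots,\gamma_k\in\Gamma(K)$ represent the connected components of $\Gamma$. The Lie algebra $\fs:=\Lie(\Gamma/\Rad\Gamma)$ is nonzero. Taking a root vector of a Levi subgroup of $\Gamma^0$, we find a nilpotent element $N\in\Lie\Gamma$ which acts nontrivially on $\fs$.

Let $Y$ be a smooth projective curve of genus $d$, with a basis $\eta_1,\dots,\eta_d$ of regular forms. Choose distinct points $y_j,y'_j$ $(0\le j\le k)$, and a form $\eta_0$ whose only poles are simple poles at $y_0$, $y'_0$, with residues $1$, $-1$. Let $X$ be obtained by gluing $y_j$ to $y_j'$ for every $j$, and let $x$ be a smooth point. For $W\in\Rep(\Gamma)$, let $\Phi(W)\in\cC$ be given by
\[
\Bigl(W\otimes\cO_Y,\ d+N\eta_0+\sum_iM_i\eta_i\Bigr),
\]
the fibers at $y_j$ and $y_j'$ being identified by $\gamma_j$. The tensor functor $\Phi$ defines a homomorphism $G\to\Gamma$.

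By the theorem of Chevalley, the image of $G$ is the stabilizer of a line $\ell$ in some $W$. The corresponding subobject of $\Phi(W)$ has degree $0$ on $Y$, so it is $\ell\otimes\cO_Y$ there. Then $\ell$ is stable under the $M_i$ and the $\gamma_j$, hence under $\Gamma$. So $G\to\Gamma$ is surjective, and $\Phi(\fs)$ is semisimple. An endomorphism of $\Phi(\fs)_Y$ is a constant matrix, so it cannot satisfy \eqref{cobcurve} at $(y_0,y'_0)$. By theorem \ref{image}, $Z$ acts nontrivially on $\fs$.
\end{proof}

\begin{proof}[Proof of theorem \ref{C}(i)]
Let $E$ be a bundle on $\mathbb{P}^1$ with a log connection which has nilpotent residues and no poles outside $\{0,\infty\}$. Since $\Omega^1_{\mathbb{P}^1}(0+\infty)$ is trivial, the first step of the Harder--Narasimhan filtration of $E$ is stable under the connection. Both this subbundle and $E$ have degree $0$, so $E$ is trivial. The connection is then $d+N\dlog z$ with $N$ constant and nilpotent. If one of the two residues is zero, the connection is trivial.

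It follows, by induction starting from the leaves, that any $V\in\cC$ is trivial on a tree of projective lines which is attached to the rest of $X$ at a single node. Its residues vanish at all the nodes on this tree, including the node of attachment.

If $b=0$ and $e\le1$, every node lies on such a tree. So $R_V=0$, and every $V$ is liftable.

If $b=1$ and $e=0$, then $X$ is a cycle of rational curves with such trees attached. Orient the cycle. On each of its components $C$, choose a coordinate $z$ which is $\infty$ at the incoming point and $0$ at the outgoing point. Then $V$ has the form $d+N_C\dlog z$ on $C$. Since the residues at a node are opposite, the horizontal endomorphisms $N_C$ agree at the nodes of the cycle. They extend over the trees to a nilpotent endomorphism of $V$. If $V$ is simple this endomorphism is zero, so that $R_V=0$ and $V$ is liftable. By theorem \ref{image}, $Z=1$.
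\end{proof}

We turn to the case $b+e\ge2$. Let $P\ne1$ be a connected perfect algebraic group, with Lie algebra $\fp$. We are going to construct a $\fp$-valued form $\Omega$ on a finite \'etale covering of $X$.

First we choose elements of $\fp$. Let $S$ be a Levi subgroup of $P$, which is semisimple, and let $S_0$ be a maximal torus of $S$. Let $\fp=\fp_0\oplus\fp'$, where $\fp_0$ is the zero weight space of $S_0$ and $\fp'$ is the sum of the other weight spaces. We choose
\begin{itemize}
\item a basis $N_1,\dots,N_d$ of $\fp'$ consisting of weight vectors;
\item a sum $N_0\in\fp'$ of nonzero root vectors of $S$, one for each simple root;
\item an element $H\in\Lie S_0$ on which no weight of $\fp'$ vanishes.
\end{itemize}
In every representation of $P$, the elements $N_0,\dots,N_d$ are nilpotent and $H$ is semisimple. The element $N_0$ has nonzero image in every simple quotient of $\fp$. Moreover, $N_1,\dots,N_d$ generate $\fp$. Indeed, the subalgebra which they generate is normalized by $\fp_0$, so it is an ideal. The quotient by this ideal is perfect and is a quotient of the nilpotent algebra $\fp_0$, so it is zero.

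Next we choose differential forms. By a \emph{route} we mean either a simple cycle in the dual graph, or a simple path in it which joins two distinct non-proper components. We write a route $c$ as a sequence $(y_1,y'_1),\dots,(y_l,y'_l)$ of points of $D$ over distinct nodes, where $l\ge1$ and $y'_j$, $y_{j+1}$ are on the same component. There is a form $\eta_c\in\Gamma(X,\omega)$ with residue $1$ at the $y_j$, residue $-1$ at the $y'_j$ and no other pole on $Y$, because these residues add up to zero on each proper component.

\begin{lemma}\label{forms}
Suppose that $b+e\ge2$. After replacing $X$ by a connected finite \'etale covering, there exist a route $c$ and forms $\eta_0=\eta_c,\eta_1,\dots,\eta_d,\xi\in\Gamma(X,\omega)$ with the following properties.
\begin{itemize}
\item[(a)] The form $\xi$ is regular on $Y$, and at each node at most one of the $\eta_i$ has a nonzero residue.
\item[(b)] If $X$ is proper, then $\xi=0$ and $\eta_0,\dots,\eta_d$ are linearly independent.
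\item[(c)] On every non-proper component, $\eta_1,\dots,\eta_d$ are linearly independent modulo the span of $\eta_0$ and $\xi$. There is an integer $k\ge1$ such that, at every point at infinity of $Y$, the $\eta_i$ have poles of order at most $k$, while $\xi$ has residue $0$ and a pole of order at least $2k$.
\end{itemize}
\end{lemma}
\begin{proof}
A finite covering of the dual graph gives a finite \'etale covering of $X$. We also obtain one by choosing an \'etale double covering of each component and gluing the fibers over the nodes in any way.

Suppose that $X$ is proper. If $b\ge2$, take a simple cycle, and a surjection from the first homology group of the dual graph to $\mathbb{Z}/(d+1)$ which kills it. In the associated covering, the cycle has $d+1$ disjoint lifts $c=c_0,c_1,\dots,c_d$, and we put $\eta_i=\eta_{c_i}$. If $b=1$, some component has positive genus. The connected covering of degree $d$ of the graph gives a curve with a cycle $c$ and with at least $d$ components of positive genus. We take for $\eta_1,\dots,\eta_d$ linearly independent regular forms on its normalization. If $b=0$, two components have positive genus. A double covering which is connected over these two and split over the others has $b=1$ and $e\geq 1$, so we are reduced to the previous case.

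Suppose that $X$ is not proper. If there is no route, then $b=0$, exactly one component is not proper, and some proper component has positive genus. A double covering which is connected over the latter and split over the others has two non-proper components. So we may assume that there is a route $c$. The regular forms on a non-proper component make up an infinite dimensional space. Hence we can choose regular forms $\eta_1,\dots,\eta_d$ on $Y$ which are linearly independent modulo $K\eta_0$ on each such component. Let $k\ge1$ bound the orders of the poles of $\eta_0,\dots,\eta_d$ at infinity. We put $\xi=du$, where $u$ is a regular function on $Y$ with a pole of order at least $2k$ at every point at infinity.
\end{proof}

We fix such data and put
\[
\Omega:=H\xi+\sum_{i=0}^dN_i\eta_i,\qquad\Phi(W):=(W\otimes\cO_X,\ d+\Omega)\quad(W\in\Rep(P)).
\]
By lemma \ref{forms}(a), $\Phi(W)$ has nilpotent residues. So $\Phi$ is a tensor functor $\Rep(P)\to\cC$, and it defines a homomorphism $\rho:G\to P$.

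\begin{lemma}\label{lines}
Let $C$ be a component and let $L\subset W\otimes\cO_C$ be a line subbundle stable under $d+\Omega$. Then $L=\ell\otimes\cO_C$ for a line $\ell\subset W$. If $C$ is not proper, $\ell$ is stable under $P$.
\end{lemma}
\begin{proof}
Extend $L$ to a line subbundle $\overline L$ of $W\otimes\cO_{\overline C}$ on the smooth compactification $\overline C$. For the first assertion it is enough to show that all the residues of $\overline L$ vanish, since then its degree is $0$. At a point of $C$, the residue is an eigenvalue of a nilpotent operator, so it is $0$.

Let $z$ be a local parameter at a point at infinity, and write $\Omega=(gH+B)dz$. Here $g\in K((z))$ has a pole of order $M\ge2k$, we have $\res(g\,dz)=0$, and $B\in z^{-k}\fp'[[z]]$. Let $v\in W[[z]]$ be a generator of $\overline L$. Then $v(0)\ne0$ and
\begin{equation}\label{eigen}
\frac{dv}{dz}+gHv+Bv=\lambda v
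\end{equation}
for some $\lambda\in K((z))$. Dividing by $g$, we get
\begin{equation}\label{approx}
(H-\lambda/g)v\in z^{M-k}W[[z]].
\end{equation}
So $\lambda/g\in K[[z]]$, and its constant term $\chi$ satisfies $Hv(0)=\chi v(0)$.

Write $W=W_0\oplus W_1$, where $W_0$ is the $\chi$-eigenspace of $H$ and $W_1$ is the sum of the other eigenspaces. Write $v=v_0+v_1$ accordingly. Since $H-\lambda/g$ is invertible on $W_1[[z]]$, \eqref{approx} gives $v_1\in z^{M-k}W_1[[z]]$. Hence $Bv_1\in W[[z]]$. By the choice of $H$, we have $\fp'W_0\subset W_1$, so $Bv_0$ has no component in $W_0$. The $W_0$-component of \eqref{eigen} therefore gives $(\lambda-\chi g)v_0\in W_0[[z]]$. As $v_0(0)\ne0$, we conclude that $\lambda-\chi g\in K[[z]]$. Thus $\res(\lambda\,dz)=0$, and the first assertion is proved.

If $C$ is not proper, lemma \ref{forms}(c) shows that $\ell$ is stable under $N_1,\dots,N_d$. So it is stable under $\fp$, hence under $P$.
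\end{proof}

\begin{proof}[Proof of theorem \ref{C}(ii)]
By lemma \ref{cover}, we may replace $X$ by the covering of lemma \ref{forms}. We prove that $\rho(Z)=P$.

The group $\rho(G)$ is the stabilizer of a line $\ell$ in some $W\in\Rep(P)$. By lemma \ref{lines}, the corresponding subobject of $\Phi(W)$ is constant on every component. As $X$ is connected, it is $\ell\otimes\cO_X$. Then $\ell$ is stable under $P$, by lemma \ref{forms}(b) if $X$ is proper and by lemma \ref{lines} otherwise. So $\rho$ is surjective, and $\rho(Z)$ is normal in $P$.

Suppose that $\rho(Z)\ne P$. The connected perfect group $P/\rho(Z)$ then has a simple adjoint quotient. Its Lie algebra $W$ is an irreducible representation of $P$ on which $Z$ acts trivially and $N_0$ acts nontrivially. The object $V=\Phi(W)$ is simple, so by theorem \ref{image} there exists $A\in\End(V_Y)$ satisfying \eqref{cobcurve}.

On a proper component, $A$ is a constant matrix. We claim that on a non-proper component $C$ it is a constant scalar. If $A|_C\ne0$, the line subbundle of $W^\vee\otimes W\otimes\cO_C$ which contains it is stable under the connection. By lemma \ref{lines}, this subbundle comes from a $P$-stable line in $W^\vee\otimes W$. The group $P$ has no nontrivial character, so by Schur's lemma this is the line of scalars. Hence $A|_C$ is multiplication by a function, which is constant because $A$ is horizontal.

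We now add the equations \eqref{cobcurve} along the route $c$. At each $y_j$ the residue is $N_0$, and $A(y'_j)=A(y_{j+1})$. So we get
\[
A(y'_l)-A(y_1)=l\,N_0\qquad\text{on }W .
\]
The left hand side is zero if $c$ is a cycle, and it is a scalar if $c$ joins two non-proper components. The right hand side is nilpotent and nonzero. This contradiction finishes the proof.
\end{proof}

We end with a consequence in arbitrary dimension.

\begin{cor}\label{local}
Let $X^\times$ be a normal crossing log variety over an algebraically closed field $K$ of characteristic $0$. Then $X$ is smooth if and only if the first map of the homotopy sequence is injective for every connected affine scheme $U$ \'etale over $X$.
\end{cor}
\begin{proof}
If $X$ is smooth, the scheme $D$ attached to $U$ is empty, and every object is liftable by proposition \ref{lift}.

Suppose that $X$ is singular. A point with exactly two branches has a connected affine \'etale neighborhood $U$ with a strict smooth morphism $h:U\to X_0:=\Sp\,K[x_1,x_2]/(x_1x_2)$ over $\Sp(K)^\times$, whose image contains the node. The curve $X_0$ has a route, so we can apply the construction of $\Phi$ to it without passing to a covering. We take $P=SL_2$ and $V=\Phi(K^2)$.

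By lemma \ref{lines} and the theorem of Chevalley, the differential Galois group of $V$ at the generic point of either line of $X_0$ is $SL_2$. A finite extension of the function field replaces a differential Galois group by a closed subgroup of finite index, so $V$ stays irreducible over all such extensions. Every irreducible component of $U$ contains a curve which dominates one of the two lines. Hence $h^*V$ is irreducible on every connected component of the smooth locus of $U$. It follows that $h^*V$ is simple, and that its horizontal endomorphisms on each component of the normalization are scalars. Its residue is nilpotent and nonzero, so it is not a difference of scalars. Thus $\kappa(h^*V)\ne0$, and we conclude by theorem \ref{image}.
\end{proof}

\end{document}
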